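\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

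\title{Local asymptotic normality for tagged particles with interacting volatility: a cascade of phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ diffusions whose drift and volatility depend on their empirical measure. Only $K$ of them are observed, at $n$ times in a fixed interval. We show that even a single particle can carry Fisher information of order $N$ on the drift parameter, and we compute this information exactly. For $K=o(N)$ and a class of volatilities driven by finitely many moments, we prove local asymptotic normality at rate $\sqrt N$ in each regime $N^{2^j-1}\ll nK\ll N^{2^{j+1}-1}/\log N$. The information is a step function of $\log(nK)/\log N$, and it can jump at all the points $1,3,7,15,\dots$ For volatilities of convolution type in dimension one there is a single jump: any $K\to\infty$ particles with $nK\gg N$ are as informative as a continuous record of the whole system. The proofs need no pointwise bounds on transition densities. They match an explicit statistic with an entropy bound, which comes from a multiscale coupling of the hidden particles.
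\end{abstract}

\section{Introduction}

Diffusions in mean-field interaction are a standard model for large populations in physics, biology and economics \cite{CD,Szn}. Often the population affects the intensity of the noise as well as the drift, and only a few of its members can be tracked. We consider the $d$-dimensional particles
\begin{equation}\label{model}
\begin{cases}
dX^i_t=b_\theta(X^i_t,\mu^N_t)\,dt+\sigma(X^i_t,\mu^N_t)\,dW^i_t,\qquad i=1,\dots,N,\quad t\in[0,T],\\[1ex]
\mathrm{Law}(X^1_0,\dots,X^N_0)=\mu_0^{\otimes N},
\end{cases}
\end{equation}
where $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$. The Brownian motions $W^i$ are independent of each other and of the initial values. The unknown parameter $\theta$ belongs to an open set $\Theta\subset\R^p$.

Our goal is to determine how much information on $\theta$ is contained in the observations
\begin{equation}\label{obs}
\big(X^i_{t_k}\big)^{i=1,\dots,K}_{k=0,\dots,n},\qquad t_k=k\Delta_n,\quad \Delta_n=T/n .
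\end{equation}
The other $N-K$ particles are hidden. The horizon $T$ is fixed, $N\to\infty$, and $K$ and $n$ depend on $N$. The case $K=1$ is allowed. Let $\P^\theta_N$ be the law of \eqref{obs}. Fix $\theta^0\in\Theta$ and put $\theta^+=\theta^0+h_N/\sqrt N$, where $h_N\to h\in\R^p$. We say that local asymptotic normality (LAN) holds with information $J$ if, for all such sequences,
\[
\log\frac{d\P^{\theta^+}_N}{d\P^{\theta^0}_N}=h^\top\cN_N-\frac12h^\top Jh+o_{\P^{\theta^0}_N}(1),
\]
where $\cN_N$ does not depend on $(h_N)$ and converges in law to $\cN(0,J)$ under $\P^{\theta^0}_N$. If $J$ is invertible, the H\'ajek--Le Cam theory then identifies $J^{-1}$ as the efficient asymptotic covariance \cite{LYbook}.

Two extreme situations are understood when $\sigma$ does not depend on the measure. For a continuous record of all particles, Della Maestra and Hoffmann \cite{DH} prove LAN at rate $\sqrt N$; see \cite{NPK} for several species. Heidari and Podolskij \cite{HP} treat discretely observed independent copies of the McKean--Vlasov limit. Formally this is the case $N=\infty$, and $K$ copies give the rate $\sqrt K$ for the drift. They use the Malliavin method of Gobet \cite{Gob}, and they explain that it does not reach discretely observed particle systems, for lack of density bounds in dimension $dN$. Estimation from discrete observations of all particles is studied in \cite{AHPP}, and in \cite{APP} for an unknown interaction in the volatility. Procedures that use only a few particles \cite{PZ,SKP} rely on a long time horizon. We know of no earlier LAN theorem for \eqref{model} with hidden particles and interacting volatility.

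We show that interaction in the volatility changes the picture. Suppose that $\sigma$ depends on finitely many moments of the measure and that $K=o(N)$. Then LAN holds at rate $\sqrt N$, with an explicit information $\Sigma_j$, whenever
\begin{equation}\label{window}
N^{2^j-1}\ll nK\ll N^{2^{j+1}-1}/\log N .
\end{equation}
For $j\ge2$ we need a closure condition, which is automatic for a scalar volatility factor. We have $0=\Sigma_0\le\Sigma_1\le\dots\le\Sigma$, where $\Sigma$ is the information in a continuous record of all particles. The sequence can increase strictly at every step and converge to $\Sigma$. For the convolution model of \cite{APP}, with a non-degenerate kernel and $K\to\infty$, the information jumps directly from $0$ to $\Sigma$ at $nK\approx N$.

The mechanism is as follows. The increments of a tagged particle reveal the moments of $\mu^N_t$ that enter $\sigma$. These moments have martingale parts of size $N^{-1/2}$, whose quadratic variations are further moments of $\mu^N_t$, and so on. Each step costs a square root in precision, as in the estimation of volatility under noise \cite{GJ} or of volatility of volatility \cite{Hof,Vet}. That a quadratic variation can reveal a hidden state is familiar in filtering \cite{CKX}.

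The main difficulty is to prove that the data contain nothing else. They are not Markovian, and LAN need not survive a loss of information (see \cite{LY} for conditions under which it does). The augmentation method for hidden diffusions \cite{FO,GG} works in fixed dimension. Instead we steer the hidden particles so that the system with parameter $\theta^0$ imitates the one with parameter $\theta^+$. A feedback drift and a rotation of the noise keep the moments of each level matched with the precision that this level requires. The cost of the control bounds the relative entropy, and this bound is sharp enough to imply LAN. Couplings by change of measure go back to \cite{ATW,Wang}, and couplings that trade precision against entropy appear in \cite{KS}.

Section \ref{secNot} contains the notation and the assumptions, and describes the linearised dynamics. The results are stated in Section \ref{secMain} and proved in Section \ref{secProofs}.

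\section{Notation and assumptions}\label{secNot}

\subsection{Notation}

Constants $C$ do not depend on $N$, $n$, $K$, time or the particle index. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $x^{\otimes2}=xx^\top$ and $\la\nu,\psi\ra=\int\psi\,d\nu$. For a vector-valued $\phi$, the matrix $\nabla\phi$ has columns $\nabla\phi_a$. Functions in $C^k_b$ are bounded together with their derivatives up to order $k\le\infty$. For a signed measure $\nu$ on $\R^d$ we put
\[
\|\nu\|_*=\sup\{|\la\nu,\psi\ra|:\|\psi\|_{C^d_b}\le1\}.
\]
We write $\|P-Q\|_\TV=\int|dP-dQ|$, and $H(Q|P)$ for the relative entropy.

Unless stated otherwise, $X$ solves \eqref{model} with parameter $\theta^+$, and $(\cF_t)$ is generated by $X_0$ and $W$. As in \cite{HP}, $Y=R(\varepsilon)$ means that $Y/\varepsilon$ is bounded in every $L^q$, $q<\infty$, uniformly in all indices. A \emph{statistic} is a function of \eqref{obs}. It may depend on $\theta^0$ but not on $(h_N)$.

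\subsection{Model assumptions}

The first three assumptions are in force throughout.

\begin{enumerate}[label=\textbf{(A\arabic*)},series=A]
\item The law $\mu_0$ has a smooth positive density $\rho$ and moments of all orders.
\item There are $C^\infty_b$ functions $\bar b,\bar\sigma,\kappa_1,\kappa_2$, the last two vector-valued, such that
\[
b_\theta(x,\mu)=\bar b\big(\theta,x,\la\mu,\kappa_1(\theta,x,\cdot)\ra\big),\qquad \sigma(x,\mu)=\bar\sigma\big(x,\la\mu,\kappa_2(x,\cdot)\ra\big).
\]
\item The matrix $\sigma$ is symmetric and $C^{-1}\mathbb I_d\le\sigma\le C\,\mathbb I_d$. We put $a=\sigma^2$.
\end{enumerate}

The next assumption says that the volatility depends on finitely many moments and determines them.

\begin{enumerate}[resume*=A]
\item We have $a(x,\mu)=a(x,m)$ with $m=\la\mu,f\ra\in\R^{r'}$ and
\[
a(x,m)=A_0(x)+\sum_{k=1}^r\alpha_k(m)A_k(x),
\]
where $f$, $\alpha$ and the symmetric matrices $A_k$ are in $C^\infty_b$. The matrix $(\tr A_k(x)A_l(x))_{1\le k,l\le r}$ is positive definite uniformly in $x$. There is $\alpha^-\in C_b^\infty$ with $\alpha^-(\alpha(m))=m$ on the closed convex hull of $f(\R^d)$.
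\end{enumerate}

Let $\cE_0$ be the space of constant functions. Under (A4), put $\Gamma_m(\phi,\psi)=\nabla\phi^\top a(\cdot,m)\nabla\psi$ and
\[
\cE_1=\mathrm{span}\{1,f_1,\dots,f_{r'}\},\qquad \cE_{l+1}=\cE_l+\mathrm{span}\{\Gamma_m(\phi,\psi):\phi,\psi\in\cE_l,\ m\in\R^{r'}\}.
\]
These are finite-dimensional subspaces of $C^\infty_b$. The last assumption depends on an integer $j$.

\begin{enumerate}[resume*=A]
\item For $1\le l<j$ and every fixed $m$, we have $\cE_{l+1}=\cE_l+\mathrm{span}\{\Gamma_m(\phi,\psi):\phi,\psi\in\cE_l\}$.
\end{enumerate}

It is void for $j\le1$. It holds for all $j$ if $a(x,m)=\alpha(m)A(x)$ with a scalar $\alpha>0$.

\subsection{Basic elements of the linearised dynamics}

Let $\bar X^i$ be the independent McKean--Vlasov diffusions with parameter $\theta^0$ that are driven by $(X^i_0,W^i)$, and let $\mu_t$ be the law of $\bar X^i_t$. By (A1) and (A3), each $\mu_t$ has full support. We write $b_t,\partial_\theta b_t,\sigma_t,a_t$ for the coefficients at $(\theta^0,\mu_t)$, and
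\[
\cA^\theta(\nu;\psi)=\big\la\nu,\ b_\theta(\cdot,\nu)^\top\nabla\psi+\tfrac12\tr(a(\cdot,\nu)\nabla^2\psi)\big\ra .
\]
The linear functional derivative of $\cA^{\theta^0}(\cdot;\psi)$ at $\mu_t$ is
\begin{align*}
\cL_t\psi(y)={}&b_t(y)^\top\nabla\psi(y)+\tfrac12\tr\big(a_t(y)\nabla^2\psi(y)\big)\\
&+\int\Big(\partial_\mu b_{\theta^0}(x,y,\mu_t)^\top\nabla\psi(x)+\tfrac12\tr\big(\partial_\mu a(x,y,\mu_t)\nabla^2\psi(x)\big)\Big)\mu_t(dx).
\end{align*}
The first line is the generator of $\bar X^i$, whose transition operators are bounded on every $C^k_b$. The second line is a bounded operator from $C^2_b$ to every $C^k_b$. Hence the Duhamel series defines operators $U_{s,t}$, $s\le t$, which are uniformly bounded on $C^k_b$ for each $k\ge2$ and satisfy, for $\psi\in C_b^\infty$,
\[
\partial_sU_{s,t}\psi=-\cL_sU_{s,t}\psi,\qquad\partial_tU_{s,t}\psi=U_{s,t}\cL_t\psi,\qquad U_{t,t}\psi=\psi .
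\]
Consider the Hilbert space $\cH=L^2_0(\mu_0)\oplus L^2(\mu_s(dx)ds;\R^d)$, where $L_0^2$ consists of centred functions. Its elements are written $w=(w_0,w_1)$, and its scalar product is $(\cdot,\cdot)$. Define
\[
e_{t,\psi}=\Big(U_{0,t}\psi-\la\mu_0,U_{0,t}\psi\ra,\ \mathbf 1_{s\le t}\,\sigma_s\nabla U_{s,t}\psi\Big),\qquad g_h=\big(0,\ \sigma_s^{-1}\partial_\theta b_s\,h\big).
\]
For $w\in\cH$ and $\psi\in C_b^\infty$, the function $t\mapsto(w,e_{t,\psi})$ is absolutely continuous, and
\begin{equation}\label{forward}
\frac d{dt}(w,e_{t,\psi})=(w,e_{t,\cL_t\psi})+\big\la\mu_t,\ w_1(t,\cdot)^\top\sigma_t\nabla\psi\big\ra .
\end{equation}
We have $\|e_{t,\psi}\|\le C\|\psi\|_{C^2_b}$. Moreover, $e_{t,\psi_k}\to0$ if $\psi_k$ is bounded in $C^2_b$ and tends to zero pointwise together with its first two derivatives. This follows by dominated convergence in the Duhamel series.

Finally, put
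\[
\W_N(w)=\frac1{\sqrt N}\sum_{i=1}^N\Big(w_0(X^i_0)+\int_0^Tw_1(s,\bar X^i_s)^\top dW^i_s\Big).
\]
The map $\W_N$ is a linear isometry from $\cH$ into $L^2$. By the classical central limit theorem, its finite-dimensional laws are asymptotically Gaussian.

\section{Main results}\label{secMain}

Let $\cH_j$ be the closed span of $\{e_{t,\phi}:t\in[0,T],\ \phi\in\cE_j\}$, and let $\Pi_j$ be the orthogonal projection onto it. We define symmetric matrices by
\begin{equation}\label{info}
h^\top\Sigma_jh=\|\Pi_jg_h\|^2,\qquad h^\top\Sigma h=\|g_h\|^2=\int_0^T\big\la\mu_s,|\sigma_s^{-1}\partial_\theta b_s\,h|^2\big\ra\,ds .
\end{equation}
Thus $0=\Sigma_0\le\Sigma_1\le\dots\le\Sigma$. By Girsanov's theorem, $\Sigma$ is the information per particle in a continuous record of the whole system (cf.\ \cite{DH}).

\begin{definition}
A vector $e\in\cH$ is \emph{accessible} if there are statistics $T_N$ such that, whenever $h_N\to h$, we have $T_N-\W_N(e)-(g_h,e)\to0$ in probability.
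\end{definition}

We first give a criterion for LAN that does not involve densities.

\begin{proposition}\label{criterion}
Let $\Pi$ be an orthogonal projection of $\cH$, and define $J$ by $h^\top Jh=\|\Pi g_h\|^2$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item $\Pi g_h$ is accessible for every $h$;
\item for every $h_N\to h$ and $\varepsilon>0$ there are probability measures $P_N,Q_N$ such that
\[
\|P_N-\P_N^{\theta^0}\|_\TV+\|Q_N-\P_N^{\theta^+}\|_\TV\to0,\qquad\limsup_NH(Q_N|P_N)\le\tfrac12h^\top Jh+\varepsilon .
\]
\end{enumerate}
Then LAN holds with information $J$.
\end{proposition}

The next two results verify these conditions.

\begin{proposition}\label{recovery}
Let $j\ge1$ and assume (A1)--(A5). If $nK/N^{2^j-1}\to\infty$, then every vector of $\cH_j$ is accessible.
\end{proposition}

\begin{proposition}\label{entropy}
Let $j\ge0$. Assume (A1)--(A3), and also (A4) if $j\ge1$. If $K/N\to0$ and $nK\log N/N^{2^{j+1}-1}\to0$, then condition (ii) of Proposition \ref{criterion} holds with $J=\Sigma_j$.
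\end{proposition}

Together they give our main theorem.

\begin{theorem}\label{main}
Assume (A1)--(A3).
\begin{enumerate}[label=(\roman*)]
\item If $nK\log N/N\to0$, then $\|\P^{\theta^+}_N-\P^{\theta^0}_N\|_\TV\to0$.
\item Let $j\ge1$ and assume also (A4) and (A5). If
\[
\frac KN\to0,\qquad\frac{nK}{N^{2^j-1}}\to\infty,\qquad\frac{nK\log N}{N^{2^{j+1}-1}}\to0,
\]
then LAN holds with information $\Sigma_j$.
\end{enumerate}
\end{theorem}

The top of the staircase is reached by sampling faster than any power of $N$.

\begin{corollary}\label{top}
Assume (A1)--(A5) for all $j$, and suppose that $\Sigma_j\to\Sigma$. If $\log n/\log N\to\infty$, then LAN holds with information $\Sigma$ for every choice of $1\le K\le N$.
\end{corollary}

For pairwise interaction the whole information appears at the first threshold.

\begin{theorem}\label{conv}
Let $d=1$ and assume (A1)--(A3). Suppose that $\sigma(x,\mu)=c_0+\int\kappa(x-y)\mu(dy)$, where $\kappa$ is a Schwartz function whose Fourier transform has no zeros. If $K\to\infty$ and $nK/N\to\infty$, then LAN holds with information $\Sigma$.
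\end{theorem}

Here any $K\le N$ is allowed, and $n$ may grow slowly if $K$ is close to $N$. By Theorem \ref{main}(i), the condition $nK/N\to\infty$ is sharp up to a logarithm.

\begin{example}
Let $d=1$ and $a(x,\mu)=\alpha(\la\mu,\cos\ra)$, where $\alpha>0$ and $\alpha'>0$ on $[-1,1]$. Since $\Gamma_m(\cos kx,\cos lx)$ is a multiple of $\cos(k-l)x-\cos(k+l)x$, we have
\[
\cE_j=\mathrm{span}\{\cos kx:0\le k\le2^{j-1}\},\qquad j\ge1 .
\]

(a) Let $b_\theta(x,\mu)=\theta\sum_k\beta_k\sin kx$ be smooth, let $\theta^0=0$, and let $\mu_0$ be uniform modulo $2\pi$. Then $U_{s,t}\cos kx=e^{-\alpha(0)k^2(t-s)/2}\cos kx$. Hence $\cH_j$ is the closed span of the vectors $(\cos kx,0)$ and $(0,c(s)\sin kx)$, where $1\le k\le2^{j-1}$ and $c\in L^2[0,T]$. Therefore
\[
\Sigma_j=\frac T{2\alpha(0)}\sum_{k\le2^{j-1}}\beta_k^2,\qquad\Sigma=\frac T{2\alpha(0)}\sum_k\beta_k^2 .
\]
If no $\beta_k$ vanishes, all the transitions in Theorem \ref{main} occur, and $\Sigma_j\uparrow\Sigma$.

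(b) Take the Kuramoto drift $b_\theta(x,\mu)=-\theta\int\sin(x-y)\mu(dy)$, any $\theta^0$ and a symmetric $\mu_0$. Then $\cL_t$ preserves even trigonometric polynomials. If $w$ is orthogonal to every $\cH_j$, then \eqref{forward} with $\psi=\cos$ gives $\la\mu_t,w_1(t,\cdot)\sin\ra=0$ for almost all $t$. As $\partial_\theta b_t=-\la\mu_t,\cos\ra\sin$, this means $(w,g_h)=0$. So again $\Sigma_j\uparrow\Sigma$. By Corollary \ref{top}, one oscillator sampled fast enough is as informative as all $N$.
\end{example}

\begin{remark}
The limit of $\Sigma_j$ can be smaller than $\Sigma$. If $\la\mu_s,(\partial_\theta b_sh)^\top\nabla\psi\ra=0$ for all $s$ and all $\psi\in C_b^\infty$, then $g_h$ is orthogonal to every $e_{t,\psi}$, and $\Sigma_jh=0$ for all $j$. Under (A4), such a divergence-free perturbation is invisible at scale $N^{-1/2}$ for $K=o(N)$ and every polynomial sampling frequency.
\end{remark}

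\begin{remark}
We do not treat the critical windows between the regimes \eqref{window}, nor unknown parameters in $\sigma$. The logarithm comes from the coupling of the observed particles, and we do not know whether it can be removed. Coupling diffusions with different volatilities is known to meet a logarithmic singularity \cite{RW}.
\end{remark}

\section{Proofs}\label{secProofs}

\subsection{Preliminary results}

Let $\mu^K_t$ be the empirical measure of the observed particles, and put $Z_t(\psi)=\sqrt N\la\mu^N_t-\mu_t,\psi\ra$. Part (iii) of the first lemma is a version of the classical fluctuation theorem; see \cite{FM}, and \cite{PW} for an approach through the backward equation.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\roman*)]
\item We have $X^i_t-\bar X^i_t=R(N^{-1/2})$, $\|\mu^N_t-\mu_t\|_*=R(N^{-1/2})$ and $\|\mu^K_t-\mu_t\|_*=R(K^{-1/2})$.
\item For probability measures $\nu,\nu'$ and $\theta,\theta'$ near $\theta^0$,
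\begin{align*}
&\big|\cA^{\theta'}(\nu';\psi)-\cA^\theta(\nu;\psi)-\la\nu'-\nu,\cL_t\psi\ra-\la\mu_t,\nabla\psi^\top\partial_\theta b_t(\theta'-\theta)\ra\big|\\
&\ \le C\|\psi\|_{C_b^{d+2}}\big(\|\nu'-\nu\|_*+|\theta'-\theta|\big)\big(\|\nu-\mu_t\|_*+\|\nu'-\mu_t\|_*+|\theta-\theta^0|+|\theta'-\theta^0|\big).
\end{align*}
\item Uniformly in $t$ and in $\psi$ from a bounded subset of $C^\infty_b$,
\[
Z_t(\psi)=\W_N(e_{t,\psi})+(g_h,e_{t,\psi})+o_{L^2}(1).
\]
\item The accessible vectors form a closed subspace of $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $C^d_b$ embeds in the Hilbert space $V=\{\psi:(1+|x|^2)^{-d/2}\psi\in H^d\}$, and $\|\delta_x\|_{V'}\le C(1+|x|)^d$ by Sobolev's inequality. By the Marcinkiewicz--Zygmund inequality in $V'$, the empirical measure of $k$ of the $\bar X^i_t$ is at distance $R(k^{-1/2})$ from $\mu_t$ in the norm $\|\cdot\|_*$. The coefficients are Lipschitz in $(\theta,x,\mu)$ for this norm, and $\|\delta_x-\delta_y\|_*\le C|x-y|$. The claims follow from the Burkholder and Gronwall inequalities.

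(ii) Differentiate along the segment from $(\theta,\nu)$ to $(\theta',\nu')$. By (A2), the $\theta$-derivative of $\cA$ and its linear functional derivative, the latter viewed in $C^d_b$, are Lipschitz in $(\theta,\nu)$ with constant $C\|\psi\|_{C_b^{d+2}}$.

(iii) Apply It\^o's formula to $s\mapsto Z_s(U_{s,t}\psi)$. By (i) and (ii), its drift is
\[
\la\mu_s,(\partial_\theta b_sh_N)^\top\nabla U_{s,t}\psi\ra+R(N^{-1/2}).
\]
Replacing $(X^i_s,\mu^N_s)$ by $(\bar X^i_s,\mu_s)$ in the stochastic integral costs $R(N^{-1/2})$.

(iv) Linearity is clear. Let $e_k\to e$, where $e_k$ is accessible through $T^k_N$. The convergence in the definition holds along all convergent sequences $h_N$, hence uniformly for $|h|\le k$. As $\W_N$ is an isometry, $e$ is accessible through $T^{k_N}_N$ if $k_N\to\infty$ slowly enough.
\end{proof}

The next lemma removes the discretisation bias without any condition linking $n$ and $N$.

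\begin{lemma}\label{increments}
Let $Q(t,x)$ be a $C^\infty_b$ function with values in the symmetric matrices. There are deterministic numbers $\beta_k$, independent of $(h_N)$, such that
\[
\frac1K\sum_{i\le K}\tr\Big(Q(t_k,X^i_{t_k})\Big[\frac{(X^i_{t_{k+1}}-X^i_{t_k})^{\otimes2}}{\Delta_n}-a(X^i_{t_k},\mu^N_{t_k})\Big]\Big)=\beta_k+M_k+R\big((nK)^{-1/2}\big).
\]
Here $M_k=R(K^{-1/2})$ is $\cF_{t_{k+1}}$-measurable and $\E[M_k|\cF_{t_k}]=0$.
\end{lemma}

\begin{proof}
Write $a^i_s,b^i_s$ for the coefficients of $X^i$. By It\^o's formula, the $i$th summand is the sum of a stochastic integral with respect to $W^i$, of size $R(1)$, and of
\[
\beta^i_k=\frac1{\Delta_n}\int_{t_k}^{t_{k+1}}\tr\Big(Q(t_k,X^i_{t_k})\big[a^i_s-a^i_{t_k}+2(X^i_s-X^i_{t_k})(b^i_s)^\top\big]\Big)ds .
\]
The average of the stochastic integrals is $M_k$; it is $R(K^{-1/2})$ by Burkholder's inequality. Define $\bar a^i_s$ and $\bar\beta^i_k$ in the same way from $(\bar X^i,\mu,\theta^0)$, and put $\beta_k=\E\bar\beta^1_k$. The $\bar\beta^i_k$ are i.i.d.\ in $i$ and $R(\Delta_n^{1/2})$, so their average is $\beta_k+R((nK)^{-1/2})$.

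By It\^o's formula, (A2) and Lemma \ref{basic}(i), both $X^i-\bar X^i$ and $a^i-\bar a^i$ are It\^o processes whose initial values, drifts and diffusion coefficients are $R(N^{-1/2})$. Also $b^i_s-b_s(\bar X^i_s)=R(N^{-1/2})$. Hence $\beta^i_k-\bar\beta^i_k=R((nN)^{-1/2})$, and $K\le N$.
\end{proof}

We also need that a very small observation noise is harmless. The point is that the bound is polynomial in $N$. See \cite{BPP} for related estimates in fixed dimension.

\begin{lemma}\label{smoothing}
Let $\omega=(nN)^{-4}$. Adding independent $\cN(0,\omega^2\mathbb I_d)$ variables to the observations with $k\ge1$ changes $\P_N^\theta$ by $o(1)$ in total variation, uniformly in $\theta$.
\end{lemma}

\begin{proof}
View \eqref{model} as an equation in $\R^{dN}$ with coefficients $\mathbf b,\boldsymbol\sigma$. They are Lipschitz and uniformly elliptic with constants independent of $N$, and $|\mathbf b|+|\boldsymbol\sigma|\le C\sqrt N$. Let $\mathsf p_s$ be the transition kernel, and let $\bar{\mathsf p}_s(x)=\cN(x+s\mathbf b(x),s\boldsymbol\sigma^2(x))$. For such covariances,
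\begin{equation}\label{gauss}
H\big(\cN(x,s\boldsymbol\sigma_1^2)\,\big|\,\cN(y,s\boldsymbol\sigma_2^2)\big)\le C\big(|x-y|^2/s+|\boldsymbol\sigma_1-\boldsymbol\sigma_2|^2\big).
\end{equation}
Let $s\le1$. Start the diffusion and its Euler approximation at $x$. At time $s/2$ their mean square distance is at most $CNs^2$, and $\E|X_{s/2}-x|^2\le CNs$. Condition on time $s/2$ and apply \eqref{gauss} and Pinsker's inequality. This gives $\|\mathsf p_{s/2}\bar{\mathsf p}_{s/2}(x)-\bar{\mathsf p}_s(x)\|_\TV\le C\sqrt{Ns}$.

By the Markov property, consecutive members of the sequence $\mathsf p_{s-2^{-l}s}\,\bar{\mathsf p}_{2^{-l}s}(x)$, $l\ge0$, are therefore at distance at most $C\sqrt{2^{-l}Ns}$. This sequence converges weakly to $\mathsf p_s(x)$. Hence
\[
\|\mathsf p_s(x)-\bar{\mathsf p}_s(x)\|_\TV\le C\sqrt{Ns}.
\]
Now let $s\le\Delta_n$ and use $\mathsf p_{\Delta_n}=\mathsf p_s\mathsf p_{\Delta_n-s}=\mathsf p_{\Delta_n-s}\mathsf p_s$. Together with \eqref{gauss}, this shows that shifting the starting point or the end point by $z$ changes $\mathsf p_{\Delta_n}$ by at most $C(\sqrt{Ns}+|z|/\sqrt s)$. So deterministic shifts $z_1,\dots,z_n$ change the law of the chain $(X_{t_k})_k$ by at most $Cn(\sqrt{Ns}+\max_k|z_k|/\sqrt s)$. Take $s=(nN)^{-2}$ and integrate over the noise, for which $\E\max_k|z_k|\le C\omega\sqrt{nK}$.
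\end{proof}

\subsection{Proof of Proposition \ref{criterion}}

Let $\cN_N$ be the vector of statistics associated with $\Pi g_h$ as $h$ runs through the standard basis. Fix $h_N\to h$, and put $v=h^\top Jh$ and $T_N=h^\top\cN_N$. Then $\cN_N\Rightarrow\cN(0,J)$ under $\P^{\theta^0}_N$, and $T_N\Rightarrow\cN(v,v)$ under $\P^{\theta^+}_N$. The same limits hold under $P_N$ and $Q_N$, respectively.

Let $\ell_M(x)$ be $x-v/2$ truncated at $\pm M$. Let $P'_N$ have density $e^{\ell_M(T_N)}/c_{N,M}$ with respect to $P_N$. Then $c_{N,M}\to c_M$ as $N\to\infty$, and $c_M\to1$ as $M\to\infty$. Since
\[
H(Q_N|P'_N)=H(Q_N|P_N)-\E_{Q_N}\ell_M(T_N)+\log c_{N,M},
\]
we get $\limsup_NH(Q_N|P'_N)\le\varepsilon+r_M$, where $r_M\to0$ does not depend on $\varepsilon$. The laws $\P_N^\theta$ are equivalent by Girsanov's theorem. Pinsker's inequality now yields
\[
\limsup_N\ \E_{\P^{\theta^0}_N}\Big|\frac{d\P^{\theta^+}_N}{d\P^{\theta^0}_N}-c_M^{-1}e^{\ell_M(T_N)}\Big|\le\sqrt{2(\varepsilon+r_M)} .
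\]
Let $\varepsilon\to0$ and $M\to\infty$. As $T_N$ is tight, the LAN expansion follows. \qed

\subsection{Proof of Proposition \ref{recovery}}\label{secRec}

Choose a basis $\phi=(\phi_1,\dots,\phi_q)$ of $\cE_j$ modulo constants whose first $q_l$ members form a basis of $\cE_l$ modulo constants, for each $l\le j$. Put $Y_t=\la\mu^N_t,\phi\ra$ and $\bar Y_t=\la\mu_t,\phi\ra$, and let $Y^{\le l}$ denote the first $q_l$ coordinates of $Y$. These vectors stay in a compact set, so the smooth functions applied to them below can be taken in $C_b^\infty$. For such a function $\Phi$ put
\[
Z^\Phi_t=\sqrt N\big(\Phi(Y_t)-\Phi(\bar Y_t)\big).
\]
By Lemma \ref{basic}, $Z^\Phi$ is an It\^o process whose initial value, drift and diffusion coefficient are $R(1)$.

Let $\delta\le1$ be a multiple of $\Delta_n$. We say that $\Phi(Y)$ is \emph{observable at resolution $\delta$} if there are statistics $\zeta_k$, for $(k+1)\delta\le T$, such that
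\begin{equation}\label{observable}
\zeta_k=Z^\Phi_{k\delta}+\xi_k+R(\delta),\qquad\xi_k=R(\sqrt\delta),\qquad\E[\xi_k|\cF_{k\delta}]=0,
\end{equation}
and $\xi_k$ is $\cF_{(k+1)\delta}$-measurable. We use two properties of this notion.
\begin{enumerate}[label=(\alph*)]
\item In \eqref{observable} one may replace $Z^\Phi_{k\delta}$ by any deterministic average of $Z^\Phi$ over $[k\delta,(k+1)\delta]$, since the difference is a martingale term $R(\sqrt\delta)$ plus $R(\delta)$. In particular, averaging shows that observability at resolution $\delta$ implies it at any multiple of $\delta$.
\item If $\Phi(Y)$ is observable at resolution $\delta$, then so is $\Psi(\Phi(Y))$ for $\Psi\in C^\infty_b$. Indeed, by Taylor's formula,
\[
\sqrt N\Big(\Psi\big(\Phi(\bar Y_{k\delta})+N^{-1/2}\zeta_k\big)-\Psi\big(\Phi(\bar Y_{k\delta})\big)\Big)=Z^{\Psi\circ\Phi}_{k\delta}+\nabla\Psi(\Phi(Y_{k\delta}))^\top\xi_k+R(\delta).
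\]
\end{enumerate}
Define $\delta_1=\Delta_n\lceil\Delta_n^{-1}(N/(nK))^{1/2}\rceil$ and $\delta_{l+1}=\delta_l\lceil(N/\delta_l)^{1/2}\rceil$. Since $K\le N$, we have
\[
\delta_l\asymp\big(N^{2^l-1}/(nK)\big)^{2^{-l}}\to0,\qquad l\le j .
\]
We show by induction that $Y^{\le l}$ is observable at resolution $\delta_l$.

\subsubsection{The first level}

By (A4) there are symmetric $Q_1,\dots,Q_r\in C^\infty_b$ with $\tr(Q_k(x)A_l(x))=\mathbf 1_{k=l}$ for $1\le k,l\le r$. Put $m^N_t=\la\mu^N_t,f\ra$. Lemma \ref{increments} applied to these matrices gives statistics of the form
\[
\alpha(m^N_{t_k})+M_k+R\big((nK)^{-1/2}\big).
\]
Subtract $\alpha(\la\mu_{t_k},f\ra)$, multiply by $\sqrt N$, and average over a block of length $\delta_1$. The martingale term becomes $R((N\Delta_n/(K\delta_1))^{1/2})=R(\sqrt{\delta_1})$, and the remainder becomes $R(\delta_1)$. By (a), $\alpha(m^N)$ is observable at resolution $\delta_1$. By (b), so are $m^N$ and $Y^{\le1}$.

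\subsubsection{The induction step}

Let $l<j$, $\delta=\delta_l$ and $\delta'=\delta_{l+1}=M\delta$. Let $\zeta_k$ be as in \eqref{observable} for $Y^{\le l}$. The quadratic variation of $\sqrt N(Y^{\le l}-\bar Y^{\le l})$ has density
\[
\big(\la\mu^N_t,\Gamma_{m^N_t}(\phi_a,\phi_b)\ra\big)_{a,b\le q_l}=\Phi_l(Y_t),
\]
where $\Phi_l$ is smooth because $\Gamma_m(\phi_a,\phi_b)\in\cE_{l+1}$. Let $\chi_k$ be the increment of the martingale part of this process over $[k\delta,(k+1)\delta]$. Then
\[
d_k:=\zeta_{k+1}-\zeta_k=(\chi_k-\xi_k)+\xi_{k+1}+R(\delta).
\]
Fix a block $B$ of length $\delta'$. Following Zhou \cite{Zhou}, consider
\[
V_B=\sum_k\big(d_kd_k^\top+d_kd_{k+1}^\top+d_{k+1}d_k^\top\big),
\]
where the sum runs over those $k$ with $[k\delta,(k+3)\delta]\subset B$. Expand the products.
\begin{itemize}
\item The terms containing a remainder $R(\delta)$ add up to $R(M\delta^{3/2})$.
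\item Products of factors with different indices are martingale differences of size $R(\delta)$.
\item Products of two factors with the same index $k$ add up to $((\chi_k-\xi_k)+\xi_k)^{\otimes2}=\chi_k^{\otimes2}$, except for a bounded number of terms $R(\delta)$ at the ends of $B$.
\end{itemize}
Moreover, $\chi_k^{\otimes2}-\int_{k\delta}^{(k+1)\delta}\Phi_l(Y_s)ds$ is a martingale difference of size $R(\delta)$. Therefore
\[
\frac{\sqrt N}{\delta'}\Big(V_B-\int_B\Phi_l(\bar Y_s)ds\Big)=\frac1{\delta'}\int_BZ_s^{\Phi_l}ds+\xi_B+R\Big(\frac{\sqrt N}M+\sqrt{N\delta}\Big).
\]
Here $\xi_B=R(\sqrt{N/M})$ is measurable at the end of $B$ and conditionally centred at its beginning. Since $M\asymp\sqrt{N/\delta}$ and $\delta'\asymp\sqrt{N\delta}$, we have $\xi_B=R(\sqrt{\delta'})$, and the last term is $R(\delta')$.

By (a), the pair $(Y^{\le l},\Phi_l(Y))$ is observable at resolution $\delta'$. By (A5), each $\phi_c$ with $c\le q_{l+1}$ is a linear combination of $1$, the $\phi_a$ and the $\Gamma_m(\phi_a,\phi_b)$ with $a,b\le q_l$. The coefficients can be chosen smooth in $m$, because a smooth family of surjective linear maps has a smooth right inverse. Thus $Y^{\le l+1}$ is a smooth function of the pair, and (b) completes the induction.

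Finally, for $t\in[0,T]$ choose $k$ with $|t-k\delta_j|\le2\delta_j$. At level $j$ we get $\zeta_k-Z_t(\phi)=R(\sqrt{\delta_j})\to0$. The proposition follows from Lemma \ref{basic}(iii) and (iv). \qed

\subsection{Proof of Proposition \ref{entropy}}

We couple $X$ with a controlled copy $\wt X$ of the system with parameter $\theta^0$. Quantities attached to $\wt X$ carry a tilde. Let $\phi$, $q_l$ and $Y$ be as in Section \ref{secRec}. Put $\sigma^i_t=\sigma(X^i_t,\mu^N_t)$ and
\[
S_t=\sum_{i=1}^N|\wt X^i_t-X^i_t|^2,\qquad\eta_t=\sqrt N(\wt\mu^N_t-\mu^N_t),\qquad D_t=\wt Y_t-Y_t .
\]
Note that $\|\eta_t\|_*\le C\sqrt{S_t}$. For $1\le l\le j$, let $D^{(l)}$ be the block of coordinates $q_{l-1}<a\le q_l$ of $D$. We also set
\[
|D^{(0)}_t|^2=\frac1K\sum_{i\le K}|\wt X^i_t-X^i_t|^2,\qquad|D^{(j+1)}_t|^2=\frac{S_t}N .
\]
For every $j\ge0$ we then have
\begin{equation}\label{voldiff}
|\wt\sigma^i_t-\sigma^i_t|\le C\big(|\wt X^i_t-X^i_t|+|D^{(1)}_t|\big).
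\end{equation}
If $q=0$, and in particular if $j=0$, the hidden particles are not controlled. In the notation below, we then take $w=0$, $O=\mathbb I$ and $\hat u=0$, and we drop the condition on $G$.

\subsubsection{The initial positions}

For $v\in C^\infty_c(\R^d;\R^d)$ write $v^\flat=-\rho^{-1}\mathrm{div}(\rho v)$, so that $\la\mu_0,v^\flat\psi\ra=\la\mu_0,v^\top\nabla\psi\ra$. The functions $v^\flat$ are dense in $L^2_0(\mu_0)$, since a function orthogonal to all of them has zero distributional gradient. The gradients $\nabla\phi_a$ are linearly independent. So there are $v_1,\dots,v_q\in C_c^\infty$ with $\la\mu_0,v_b^\flat\phi_a\ra=\mathbf 1_{a=b}$.

Let $w^*=\Pi_jg_h$. Then $\la\mu_0,w^*_0\phi_a\ra=(w^*,e_{0,\phi_a})=(g_h,e_{0,\phi_a})=0$. Given $\varepsilon\in(0,1)$, we can therefore choose $w=(w_0,w_1)$ with
\[
\|w-w^*\|\le\varepsilon,\qquad w_0=v_0^\flat,\qquad\la\mu_0,w_0\phi\ra=0,
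\]
where $v_0$ and $w_1$ are smooth with compact support. From now on, constants $C$ do not depend on $w$, constants $C_w$ may, and $o(1)$ refers to a fixed $w$.

We put $\wt X^i_0=X^i_0$ for $i\le K$. We move the hidden particles so that
\begin{gather}
D_0=0,\qquad S_0\le C_w,\qquad\la\eta_0,\psi\ra=\la\mu_0,w_0\psi\ra+o_{L^2}(1),\label{init1}\\
H\big(\mathrm{Law}(\wt X_0)\,\big|\,\mu_0^{\otimes N}\big)\to\tfrac12\|w_0\|^2,\label{init2}
\end{gather}
uniformly for $\psi$ in bounded subsets of $C_b^\infty$.

For $x=(x^i)_{i>K}$, let $M_{ab}(x)=N^{-1}\sum_{i>K}(v_b^\top\nabla\phi_a)(x^i)$, where $1\le a\le q$ and $0\le b\le q$. Let $M_0$ be the column $b=0$ and $M_*$ the remaining square matrix. Take a smooth cutoff $\chi$ with compact support in the invertible matrices and equal to $1$ near $\mathbb I_q$. Put
\[
c_0=\chi(M_*),\qquad(c_1,\dots,c_q)^\top=-\chi(M_*)M_*^{-1}M_0,\qquad V^i(x)=N^{-1/2}\sum_{b=0}^qc_b(x)v_b(x^i).
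\]
Let $\mathcal T_s$ be the flow of the vector field $V$. The hidden part of $\wt X_0$ is the image under $\mathcal T_1$ of the hidden part $x$ of $X_0$.

Since $Mc=0$, the flow preserves $\sum_{i>K}\phi(x^i)$. It moves each particle, and hence each smooth empirical average, by at most $C_wN^{-1/2}$. By the law of large numbers, $c_0\to1$ and $c_b\to0$ for $b\ge1$ along the flow, in probability. This proves \eqref{init1}.

Let $\pi=\rho^{\otimes(N-K)}$ and $\mathfrak d=-\pi^{-1}\mathrm{div}(\pi V)$. We have $\E\,\mathfrak d(x)=0$. By Liouville's formula, the entropy in \eqref{init2} equals
\[
\int_0^1\E\,\mathfrak d(\mathcal T_sx)\,ds=\int_0^1(1-s)\,\E\,(V^\top\nabla\mathfrak d)(\mathcal T_sx)\,ds .
\]
Now $\mathfrak d$ is the sum of $N^{-1/2}\sum_bc_b\sum_iv_b^\flat(x^i)$ and of $N^{-1/2}$ times a smooth function of finitely many empirical averages. Consequently
\[
V^\top\nabla\mathfrak d=\sum_{b,b'}c_bc_{b'}\frac1N\sum_i(v_{b'}^\top\nabla v_b^\flat)(x^i)+O\Big(\frac1N+\sum_b\Big|\frac1N\sum_iv_b^\flat(x^i)\Big|\Big).
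\]
This is bounded, and along the flow it converges in probability to $\la\mu_0,v_0^\top\nabla w_0\ra=\|w_0\|^2$. This proves \eqref{init2}.

\subsubsection{The coupled dynamics}

Consider the $q\times(N-K)d$ matrix $J_t=N^{-1/2}(\nabla\phi(X^i_t)^\top\sigma^i_t)_{i>K}$, and put $G_t=J_tJ_t^\top$. As $\mu_t$ has full support, there is $c_*>0$ with $\la\mu_t,\nabla\phi^\top a_t\nabla\phi\ra\ge2c_*\mathbb I_q$ on $[0,T]$. By (A4), Lemma \ref{basic} and $K=o(N)$, the matrix $G_t$ converges to the left-hand side uniformly in $t$, in probability. Define, with $\inf\emptyset=\infty$,
\[
\tau=\inf\{t\le T:\ S_t\ge N^{1/4}\ \text{ or }\ \lambda_{\min}(G_t)\le c_*\}.
\]
We let $\wt X$ solve
\begin{equation}\label{coupled}
d\wt X^i_t=b_{\theta^0}(\wt X^i_t,\wt\mu^N_t)\,dt+\wt\sigma^i_t\big((O_t\,dW_t)^i+u^i_t\,dt\big).
\end{equation}
After $\tau$ we take $O=\mathbb I$ and $u=0$. Before $\tau$, the orthogonal matrix $O$ and the control $u$ are defined as follows.

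\emph{The rotation.} We have $|\wt J-J|\le C\sqrt{S/N}\le CN^{-3/8}$, so $\wt G\ge\frac12c_*\mathbb I_q$ for large $N$. Write $J=LF$ and $\wt J=\wt L\wt F$, where $L,\wt L$ are the lower triangular Cholesky factors of $G,\wt G$. Then $F$ and $\wt F$ have orthonormal rows, and $|\wt F-F|\le C\sqrt{S/N}$. On the observed coordinates $O$ is the identity. On the hidden ones,
\[
O=B(B^\top B)^{-1/2},\qquad B=\wt F^\top F+(\mathbb I-\wt F^\top\wt F)(\mathbb I-F^\top F).
\]
We have $\wt FB=F$ and $|B-\mathbb I|\le C|\wt F-F|$, and $B^\top B$ is the identity on the range of $F^\top$. Hence
\begin{equation}\label{rotation}
\wt FO=F,\qquad|O-\mathbb I|\le C\sqrt{S/N}.
\end{equation}

\emph{The observed particles.} With $\omega$ from Lemma \ref{smoothing}, put $\lambda_0(t)=(t_k-t+\omega^2)^{-1}$ for $t\in(t_{k-1},t_k]$. For $i\le K$ let
\[
u^i=(\wt\sigma^i)^{-1}\Big(b_{\theta^+}(X^i,\mu^N)-b_{\theta^0}(\wt X^i,\wt\mu^N)-\lambda_0(t)(\wt X^i-X^i)\Big),
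\]
and write $u^o=(u^i)_{i\le K}$.

\emph{The hidden particles.} Let $\gamma=\gamma_N\to0$, and define scales and gains by
\[
\mathsf s_{j+1}=\frac1N,\qquad\lambda_l=\frac\gamma{\mathsf s_{l+1}},\qquad\mathsf s_l=\frac{\mathsf s_{l+1}}{N\lambda_l}=\frac{\mathsf s_{l+1}^2}{N\gamma},\qquad l=j,\dots,1 .
\]
Then $\mathsf s_1=N^{1-2^{j+1}}\gamma^{1-2^j}$. By hypothesis, we can let $\gamma$ tend to zero so slowly that
\begin{equation}\label{slow}
N\gamma\ge1,\qquad nK\mathsf s_1\log N\to0 .
\end{equation}
In particular $\lambda_l\ge1$. Let $\Lambda$ be the diagonal matrix that equals $\lambda_l$ on the $l$th block. For $i>K$ put
\[
u^i=N^{-1/2}w_1(t,\wt X^i)+\hat u^i,\qquad\hat u=-\sqrt N\,\wt J^\top\wt G^{-1}(\varrho+\Lambda D).
\]
Here $\varrho$ is the drift that $D$ would have for $\hat u=0$:
\[
\varrho=\cA^{\theta^0}(\wt\mu^N;\phi)-\cA^{\theta^+}(\mu^N;\phi)+\frac1N\sum_{i\le K}\nabla\phi(\wt X^i)^\top\wt\sigma^iu^i+\frac1{N^{3/2}}\sum_{i>K}\nabla\phi(\wt X^i)^\top\wt\sigma^iw_1(t,\wt X^i).
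\]
The control $\hat u$ adds $N^{-1/2}\wt J\hat u$ to this drift. So the drift of $D$ is exactly $-\Lambda D$.

For fixed $N$, all coefficients are bounded and locally Lipschitz in $(X,\wt X)$ up to $\tau$, so \eqref{coupled} is well posed. Before $\tau$ we have
\begin{equation}\label{controls}
\begin{gathered}
|u^o|^2\le C\frac KN(1+S)+CK\lambda_0^2|D^{(0)}|^2,\\
|\hat u|\le C\sqrt N\big(|\varrho|+|\Lambda D|\big),\qquad\sqrt N|\varrho|\le C_w(1+\sqrt S)+C|u^o| .
\end{gathered}
\end{equation}

\subsubsection{A priori estimates}

Put $\bar S(t)=\sup_{s\le t}\E(1+S_{s\wedge\tau})$, which is finite. For $0\le l\le j+1$ let
\[
y_l(t)=\E\big[\mathbf 1_{t<\tau}|D^{(l)}_t|^2\big],\qquad\bar y_l(t)=\sum_{k=1}^l\sup_{s\le t}y_k(s).
\]
Since $|D|^2\le CS/N$, we have $\bar y_{j+1}\le C\mathsf s_{j+1}\bar S$.

For $i\le K$, the difference $\wt X^i-X^i$ has drift $-\lambda_0(\wt X^i-X^i)$ and diffusion coefficient $\wt\sigma^i-\sigma^i$. By \eqref{voldiff},
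\[
y_0(t)\le C\int_0^t\exp\Big(-2\int_s^t\lambda_0\Big)\big(y_0(s)+y_1(s)\big)ds .
\]
Gronwall's lemma gives $y_0\le C\bar y_1$. The function $1/\lambda_0$ solves $z'=1-2\lambda_0z$ between grid points and jumps upwards at them. Hence $\int_0^t\exp(-2\int_s^t\lambda_0)ds\le1/\lambda_0(t)$, and
\begin{equation}\label{level0}
y_0(t)\le C\bar y_1(t)/\lambda_0(t).
\end{equation}

By \eqref{rotation}, the martingale part of $D$ has differential
\[
N^{-1/2}(\wt L-L)F\,d(W^i)_{i>K}+\frac1N\sum_{i\le K}\big(\nabla\phi(\wt X^i)^\top\wt\sigma^i-\nabla\phi(X^i)^\top\sigma^i\big)dW^i .
\]
The first $q_l$ rows of $L$ are a Lipschitz function of the entries $G_{ab}$ with $a,b\le q_l$. For $l<j$ these entries equal
\[
G_{ab}=\la\mu^N,\Gamma_{m^N}(\phi_a,\phi_b)\ra-\frac1N\sum_{i\le K}\Gamma_{m^N}(\phi_a,\phi_b)(X^i),
\]
and the first term is a smooth function of $Y^{\le l+1}$. So $|\wt G_{ab}-G_{ab}|\le C\sum_{k=0}^{l+1}|D^{(k)}|$. For $l=j$ the same bound holds because $|\wt G-G|\le C\sqrt{S/N}$.

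Together with \eqref{voldiff}, this shows that the quadratic variation of $D^{(l)}$ has density at most $CN^{-1}\sum_{k=0}^{l+1}|D^{(k)}|^2$. This is the purpose of the rotation: the noise in level $l$ is controlled by the mismatch up to level $l+1$ alone. As $D^{(l)}_0=0$ and $D^{(l)}$ has drift $-\lambda_lD^{(l)}$, we obtain
\[
y_l\le\frac{C\bar y_{l+1}}{N\lambda_l},\qquad1\le l\le j .
\]
Summing over the levels up to $l$ gives $\bar y_l\le CN^{-1}\bar y_l+C\bar y_{l+1}/(N\lambda_l)$. For large $N$, downward induction yields
\begin{equation}\label{levels}
\bar y_l\le C\mathsf s_l\bar S,\qquad1\le l\le j+1 .
\end{equation}

We have $N\lambda_l^2\mathsf s_l=\gamma$. Also $\int_0^T\lambda_0\le Cn\log N$, because $n$ grows at most polynomially in $N$. By \eqref{slow}--\eqref{levels},
\begin{equation}\label{small}
\E\int_0^{t\wedge\tau}\big(N|\Lambda D|^2+|u^o|^2\big)ds\le C\bar S(t)\Big(\gamma+\frac KN+nK\mathsf s_1\log N\Big)=o(1)\bar S(t).
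\end{equation}
Now apply It\^o's formula to $S$. The Lipschitz bounds on $\mathbf b,\boldsymbol\sigma$ and \eqref{rotation} show that its drift is at most $C(1+S+|u|^2)$. By \eqref{controls} and \eqref{small},
\[
\bar S(t)\le C_w+C_w\int_0^t\bar S(s)\,ds+o(1)\bar S(t).
\]
Hence $\bar S(T)\le C_w$, and the right-hand side of \eqref{small} is $o(1)$. Furthermore,
\begin{equation}\label{nostop}
\P(\tau\le T)\le N^{-1/4}\bar S(T)+\P\Big(\min_{t\le T}\lambda_{\min}(G_t)\le c_*\Big)\to0 .
\end{equation}

\subsubsection{The cost of the control}

We now show that $\hat u$ is small. Let $\psi$ range over a bounded subset of $C^\infty_b$, and apply It\^o's formula to $s\mapsto\la\eta_s,U_{s,t}\psi\ra$ up to time $t\wedge\tau$. The following terms appear.
\begin{itemize}
\item By \eqref{rotation}, the martingale part has quadratic variation density at most $CS/N\le CN^{-3/4}$.
\item By Lemma \ref{basic}(ii), the drift without controls is $-\la\mu_s,(\partial_\theta b_sh_N)^\top\nabla U_{s,t}\psi\ra$, up to an error bounded by
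\[
C(1+\sqrt S)\big(N^{-1/2}(1+\sqrt S)+\|\mu^N_s-\mu_s\|_*\big)=R(N^{-1/4}).
\]
\item The control $N^{-1/2}w_1$ contributes $\la\mu_s,w_1^\top\sigma_s\nabla U_{s,t}\psi\ra+o_{L^2}(1)$.
\item By the Cauchy--Schwarz inequality, the other controls contribute at most $C(|u^o|+|\hat u|)$.
\end{itemize}
With \eqref{init1} and \eqref{small}, we obtain on $\{t<\tau\}$, uniformly in $t$ and $\psi$,
\[
\big|\la\eta_t,\psi\ra-(w-g_h,e_{t,\psi})\big|\le C\int_0^t|\hat u_s|\,ds+o_{L^2}(1).
\]
The same estimates applied to the definition of $\varrho$ give
\[
\big|\sqrt N\varrho_t-\la\eta_t,\cL_t\phi\ra-\la\mu_t,\nabla\phi^\top(\sigma_tw_1-\partial_\theta b_th)\ra\big|\le C|u^o_t|+o_{L^2}(1).
\]
Put $z(t)=(w-g_h,e_{t,\phi})$. Combining the last two displays with \eqref{forward} and \eqref{controls}, we find
\[
|\hat u_t|\le C|z'(t)|+C\int_0^t|\hat u_s|\,ds+C|u^o_t|+C\sqrt N|\Lambda D_t|+o_{L^2}(1),\qquad t<\tau .
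\]
Since $e_{t,\phi_a}\in\cH_j$, we also have $z(t)=(w-w^*,e_{t,\phi})$. So $\int_0^T|z'|^2\le C\varepsilon^2$ by \eqref{forward}. Gronwall's lemma and \eqref{small} give $\E\int_0^T|\hat u|^2\le C\varepsilon^2+o(1)$.

Finally, $\E\int_0^{T\wedge\tau}N^{-1}\sum_{i>K}|w_1(t,\wt X^i_t)|^2dt\le\|w_1\|^2+o(1)$. Therefore
\begin{equation}\label{cost}
\limsup_N\ \E\int_0^T|u_t|^2dt\le(\|w_1\|+C\varepsilon)^2 .
\end{equation}

\subsubsection{Conclusion}

Let $P_N$ be the law of the observations under $\theta^0$, perturbed by the noise of Lemma \ref{smoothing}. Let $Q_N$ be the law of the observations of $\wt X$, perturbed by the same noise.

By L\'evy's theorem, $\int O\,dW$ is an $(\cF_t)$-Brownian motion. Change the measure by the likelihood ratio of the initial laws and by the Girsanov density that removes the bounded drift $u$. Under the new measure, $\wt X$ solves \eqref{model} with parameter $\theta^0$. The data processing inequality, \eqref{init2} and \eqref{cost} give
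\[
\limsup_NH(Q_N|P_N)\le\tfrac12\|w_0\|^2+\tfrac12(\|w_1\|+C\varepsilon)^2\le\tfrac12h^\top\Sigma_jh+C\varepsilon .
\]
As $\lambda_0(t_k)=\omega^{-2}$, the estimates \eqref{slow}, \eqref{level0} and \eqref{levels} show that
\[
\E\Big[\mathbf 1_{\tau=\infty}\sum_{k=1}^n\sum_{i\le K}|\wt X^i_{t_k}-X^i_{t_k}|^2\Big]\le C_w\,nK\mathsf s_1\,\omega^2=o(\omega^2).
\]
The observations at time $0$ coincide. Two Gaussian laws with covariance $\omega^2\mathbb I$ and means $x,y$ are at distance at most $|x-y|/\omega$ in total variation. In view of \eqref{nostop}, $Q_N$ is thus at distance $o(1)$ from the law of the perturbed observations of $X$. By Lemma \ref{smoothing}, $\|Q_N-\P^{\theta^+}_N\|_\TV\to0$ and $\|P_N-\P^{\theta^0}_N\|_\TV\to0$. Since $\varepsilon$ is arbitrary, the proof is complete. \qed

\subsection{Proofs of Theorem \ref{main}, Corollary \ref{top} and Theorem \ref{conv}}

\noindent\textit{Proof of Theorem \ref{main}.} Part (i) follows from Proposition \ref{entropy} with $j=0$ and Pinsker's inequality. Part (ii) follows from Propositions \ref{criterion}, \ref{recovery} and \ref{entropy} with $\Pi=\Pi_j$. \qed

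\medskip
For the other two results we apply Proposition \ref{criterion} with $\Pi$ equal to the identity. Its condition (ii) holds for every design, because by Girsanov's theorem and Lemma \ref{basic}(i),
\[
H(\P^{\theta^+}_N|\P^{\theta^0}_N)\le\frac12\sum_{i=1}^N\E\int_0^T\big|\sigma^{-1}(b_{\theta^+}-b_{\theta^0})(X^i_t,\mu^N_t)\big|^2dt\to\frac12h^\top\Sigma h .
\]
It remains to show that $g_h$ is accessible.

\medskip
\noindent\textit{Proof of Corollary \ref{top}.} By Proposition \ref{recovery}, $\Pi_jg_h$ is accessible for every $j$. Since $\Sigma_j\to\Sigma$, we have $\Pi_jg_h\to g_h$, and Lemma \ref{basic}(iv) applies. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{conv}.} Note that $n\to\infty$. For $Q\in C^\infty_c([0,T]\times\R)$ consider the statistic
\[
T_N=\sqrt N\Delta_n\sum_{k=0}^{n-1}\Big(\frac1K\sum_{i\le K}Q(t_k,X^i_{t_k})\Big[\frac{(X^i_{t_{k+1}}-X^i_{t_k})^2}{\Delta_n}-a_{t_k}(X^i_{t_k})\Big]-\beta_k\Big).
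\]
By Lemma \ref{increments},
\[
T_N=\Delta_n\sum_k\Big\la\mu^K_{t_k},\ Q(t_k,\cdot)\sqrt N\big(a(\cdot,\mu^N_{t_k})-a_{t_k}\big)\Big\ra+R\big(\sqrt{N/(nK)}\big).
\]
Uniformly in $x$, we have $\sqrt N(a(x,\mu^N_t)-a_t(x))=2\sigma_t(x)Z_t(\kappa(x-\cdot))+R(N^{-1/2})$, and the $C^1_b$ norm of the leading term is $R(1)$. By Lemma \ref{basic}(i), we may replace $\mu^K_{t_k}$ by $\mu_{t_k}$ at a cost $R(K^{-1/2})$. Thus $T_N=\Delta_n\sum_kZ_{t_k}(\psi_{t_k})+o_{L^2}(1)$, where
\[
\psi_t(y)=2\int Q(t,x)\sigma_t(x)\kappa(x-y)\,\mu_t(dx).
\]
The map $t\mapsto e_{t,\psi_t}$ is continuous. By Lemma \ref{basic}(iii), the vector $\int_0^Te_{t,\psi_t}dt$ is accessible.

Let $w$ be orthogonal to all accessible vectors, and put $\ell_t(\psi)=(w,e_{t,\psi})$. The function $(t,x)\mapsto\ell_t(\kappa(x-\cdot))$ is continuous. Since $Q$ is arbitrary and each $\mu_t$ has full support, this function vanishes identically. Hence $\ell_t$ vanishes on $\int\chi(x)\kappa(x-\cdot)dx$ for every Schwartz function $\chi$.

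As the Fourier transform of $\kappa$ has no zeros, these convolutions include all functions whose Fourier transform is in $C^\infty_c$. So they are dense in the Schwartz space, and $\ell_t=0$ on $C^\infty_c$. By a cutoff and the continuity property stated after \eqref{forward}, $\ell_t=0$ on $C^\infty_b$.

Now \eqref{forward} shows that, for each $\psi\in C_b^\infty$, we have $\la\mu_t,w_1(t,\cdot)\sigma_t\psi'\ra=0$ for almost all $t$. In dimension one, $\psi'$ can be any function in $C^\infty_c$. Therefore $w_1=0$ and $(w,g_h)=0$. By Lemma \ref{basic}(iv), $g_h$ is accessible. \qed

\end{document}
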